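\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pc}{\psi_{\rm com}}
\newcommand{\pin}{\psi_{\rm int}}
\newcommand{\pex}{\psi_{\rm ext}}

\begin{document}

\title{An Elementary Proof of the Weak Threshold\\ for Weighted $\ell_1$ Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khajehnejad, Xu, Avestimehr and Hassibi found how many Gaussian measurements suffice for weighted $\ell_1$ minimization to recover a signal whose entries form two classes of different sparsity. We give a short, self-contained proof of their theorem and of its converse. The Lagrange conditions of a least squares problem remove the measurement matrix from the question. What remains is to count the independent Gaussian variables that exceed a fixed level, and Chernoff's bound does this. No Gaussian comparison inequality, concentration theorem for Lipschitz functions or formula of integral geometry is assumed, and no angle has to be evaluated. A separate calculation recovers the original internal and external angle exponents and shows that they define exactly the same threshold.
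\end{abstract}

\section{Introduction}

A sparse vector can be reconstructed from a small number of linear measurements by minimizing the $\ell_1$ norm \cite{CT}. For Gaussian measurements, the number needed for a typical signal is given by the weak threshold of Donoho and Tanner \cite{D,DT}.

When some entries are known to be nonzero more often than others, it pays to penalize them less. Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH,KXAHj} analyzed this idea for two classes of entries. They expanded the failure probability in the angles of a weighted cross-polytope and computed the exponent $\psi=\pc-\pin-\pex$ of each term. Their main result is that recovery succeeds with overwhelming probability whenever $\psi$ is uniformly negative over the range of the sum.

Two shorter routes have appeared since. The first applies Gordon's escape theorem \cite{Gordon}, as in \cite{Stojnic09,CRPW}. Oymak, Khajehnejad and Hassibi \cite{OKH} used it to obtain a closed-form bound for the weighted problem. Written out in full, it consists of a min--max comparison theorem for Gaussian processes, Gaussian concentration and a width estimate, and the converse needs a further argument. The second uses the statistical dimension \cite{ALMT} and was carried out for weighted norms in \cite{Flinth,DJRV}. It gives both directions, and rests on the conic kinematic and Gauss--Bonnet formulas, a concentration theorem for intrinsic volumes and an estimate of the statistical dimension. On both routes the general theorems carry the difficulty.

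The contribution of this paper is a proof that needs none of them. It takes two short lemmas and Chernoff's bound, and is contained in Section~\ref{sec:weak}. Section~\ref{sec:exp} is not needed for the threshold. It recovers the original form of the theorem, including both angle exponents and the rate of decay of the failure probability. Section~\ref{sec:opt} reads off the optimal weights.

Several ingredients have precedents. The statement of Lemma~\ref{lem:matrix} is a known consequence of the conic Crofton formula \cite{ALMT}. The closest earlier argument is the proof of the kinematic formula by Amelunxen and Lotz \cite{AL} (see also \cite{Schneider}), who work face by face and average over rotations of the span of a face. Keeping the Gaussian matrix and its Lagrange multiplier, instead of passing to a random subspace, reduces the case we need to one conditioning step. Giving up a factor of two removes the Gauss--Bonnet formula. The projection in Lemma~\ref{lem:count} is ordinary soft thresholding, and D\'iaz et al.\ \cite{DJRV} used it to sample intrinsic volumes numerically. Here its monotonicity replaces the concentration theorem. For equal weights, Stojnic \cite{Stojnic13,Stojnic16} showed that the geometric and probabilistic thresholds agree and studied the large deviations.

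\section{Model}
\label{sec:model}

The indices $1,\dots,n$ are split into classes $K_1,K_2$ with $|K_j|/n\to\gamma_j$. Each index of $K_j$ belongs to the support $K$ of the signal $x\in\R^n$ with probability $P_j$, independently of the others. The nonzero values are arbitrary. We write
\[
k=|K|,\qquad \rho=\gamma_1P_1+\gamma_2P_2,\qquad r_j=\gamma_j(1-P_j),
\]
and assume $0<\rho<1$.\footnote{For $\rho=0$ or $\rho=1$, the proof of Theorem~\ref{thm:main} applies with $\lambda_*=\infty$ or $\lambda_*=0$ respectively, and $\delta_*=\rho$. The zero signal is always recovered.} The $m\times n$ matrix $A$ is independent of $x$ and has i.i.d.\ $\mathcal N(0,1)$ entries, and $m/n\to\delta\in(0,1)$. Given weights $w_i=W_j>0$ for $i\in K_j$, let $E$ be the event that $x$ is the unique solution of
\begin{equation}
\min_{Av=Ax}\ \|v\|_{w},\qquad \|v\|_w=\sum_{i=1}^n w_i|v_i| .
\end{equation}

Let $Z$ be a standard normal variable with density $\varphi$. For $t\ge0$ put
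\begin{align*}
q(t)&=\Prob(|Z|>t),\\
h(t)&=\Ex(|Z|-t)_+=2\varphi(t)-tq(t),
\end{align*}
and for $\lambda\ge0$ put
\begin{align}
s(\lambda)&=\sum_{j}W_j\bigl[r_jh(\lambda W_j)-\gamma_jP_j\lambda W_j\bigr],\\
d(\lambda)&=\rho+\sum_j r_jq(\lambda W_j).
\end{align}
Both functions are continuous and strictly decreasing. Since $s(0)>0$ and $s(\lambda)\to-\infty$, the function $s$ has a unique root $\lambda_*>0$. The next section shows that the weak threshold is
\begin{equation}
\delta_*=d(\lambda_*).
\end{equation}

\section{Computation of the Weak Threshold}
\label{sec:weak}

Condition on $x$. After changing the signs of some columns of $A$, we may assume $x\ge0$. Define
\[
f(z)=\sum_{i\in K}w_iz_i+\sum_{i\notin K}w_i|z_i|,\qquad C=\{z:f(z)\le0\}.
\]
We have $\|x+z\|_w\ge\|x\|_w+f(z)$, with equality for small $z$. Hence
\begin{equation}\label{eq:null}
E\text{ holds}\iff C\cap\ker A=\{0\}.
\end{equation}

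The cone $C$ is polyhedral, that is, it is defined by finitely many inequalities $\langle v_l,z\rangle\le0$. Grouping its points by the set of inequalities that are tight partitions it into relatively open cones, which we call \emph{faces}. Let $G$ be a face with linear span $V$. Its \emph{normal cone} $G^\diamond\subseteq V^\perp$ consists of the nonnegative combinations of the $v_l$ that are tight on $G$. The \emph{internal angle} $\beta(G)$ is the standard Gaussian measure of $G$ in $V$. The \emph{external angle} $\zeta(G)$ is that of $G^\diamond$ in $V^\perp$.

We use two textbook facts.
\begin{itemize}
\item \emph{Lagrange (KKT) conditions for linear constraints.} A point $v\in G\cap\ker A$ is the point of $C\cap\ker A$ nearest to $g$ if and only if $g-v-A^Tu\in G^\diamond$ for some $u\in\R^m$.
\item \emph{Chernoff's bound.} Take $n$ independent variables whose laws come from a fixed finite list and have finite moment generating functions. Their sum deviates from its mean by more than $\epsilon n$ with probability at most $2e^{-\kappa n}$, where $\kappa=\kappa(\epsilon)>0$.
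\end{itemize}

Let $g$ be a standard Gaussian vector in $\R^n$, independent of $x$ and $A$. Let $\Pi g$ be the point of $C$ nearest to $g$, and let $N$ be the dimension of the face containing $\Pi g$. Note that $N$ does not involve $A$.

\subsection{Elimination of the Measurement Matrix}

\begin{lemma}\label{lem:matrix}
For every polyhedral cone $C$,
\[
\Prob(N>m)\le\Prob(C\cap\ker A\ne\{0\})\le2\,\Prob(N>m),
\]
and $\Prob(N>m)=\sum_{\dim G>m}\beta(G)\zeta(G)$.
\end{lemma}

\begin{IEEEproof}
Let $z$ be the point of $C\cap\ker A$ nearest to $g$. If this cone is $\{0\}$, then $z=0$. If it contains some $v\ne0$, then $z\neq0$ whenever $\langle g,v\rangle>0$, which has probability $1/2$ given $A$. Thus
\[
\Prob(z\ne0)\le\Prob(C\cap\ker A\ne\{0\})\le2\,\Prob(z\ne0).
\]

We compute $\Prob(z\neq0)$ one face at a time. Fix a face $G$ with span $V$. If $\dim G\le m$, then $V\cap\ker A=\{0\}$ almost surely, and $G$ contributes nothing.

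Suppose $\dim G>m$. In orthonormal coordinates adapted to $V\oplus V^\perp$, write $g=(g',g'')$ and $A=[A'\ A'']$. These four blocks are independent and standard Gaussian. Almost surely $A'$ has rank $m$, so there are unique $p\in V$ and $u\in\R^m$ with
\[
g'=p+A'^Tu,\qquad A'p=0 .
\]
Since $G^\diamond\subseteq V^\perp$, the $V$-component of the Lagrange conditions forces the point to be $p$ and the multiplier to be $u$. Therefore
\begin{equation}\label{eq:split}
z\in G\iff p\in G\ \text{ and }\ g''-A''^Tu\in G^\diamond,
\end{equation}
and in that case $z=p$.

The vector $p$ is the projection of $g'$ onto $\ker A'\neq\{0\}$. It is almost surely nonzero, and its law is invariant under orthogonal maps of $V$. So it lies in the cone $G$ with probability $\beta(G)$. Given $(g',A')$, the vector $g''-A''^Tu$ has independent $\mathcal N(0,1+\|u\|^2)$ entries. Whatever the value of $u$, it lies in the cone $G^\diamond$ with probability $\zeta(G)$. Hence
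\[
\Prob(z\in G,\ z\ne0)=\beta(G)\zeta(G).
\]
The same argument with no matrix, where $p=g'$, gives $\Prob(\Pi g\in G)=\beta(G)\zeta(G)$. Summing over the faces with $\dim G>m$ yields $\Prob(z\ne0)=\Prob(N>m)$ and the stated formula.
\end{IEEEproof}

\subsection{Derivation of the Threshold}

Let $K\neq\emptyset$. Our cone is defined by the inequalities $\sum_i\sigma_iw_iz_i\le0$, where $\sigma_i=1$ on $K$ and $\sigma_i=\pm1$ elsewhere. One face is the interior $\{f<0\}$. Every other face consists of the points of $\{f=0\}$ that have a prescribed support $T$ and prescribed signs $\sigma_i$ outside $K$. Put $L=K\cup T$. Such a \emph{boundary face} has dimension $|L|-1$. Its normal cone consists of the vectors $\nu$ such that, for some $\lambda\ge0$,
\begin{equation}\label{eq:normal}
\nu_i=\lambda\sigma_iw_i\ \ (i\in L),\qquad|\nu_i|\le\lambda w_i\ \ (i\notin L).
\end{equation}
Define
\begin{align*}
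S(\lambda)&=\sum_{i\in K}w_i(g_i-\lambda w_i)+\sum_{i\notin K}w_i(|g_i|-\lambda w_i)_+,\\
M(\lambda)&=k+\#\{i\notin K:|g_i|>\lambda w_i\}.
\end{align*}

\begin{lemma}\label{lem:count}
Let $K\ne\emptyset$ and $\lambda>0$. If $S(\lambda)>0$, then $N\le M(\lambda)-1$. If $S(\lambda)<0$, then $N\ge M(\lambda)-1$.
\end{lemma}

\begin{IEEEproof}
The function $S$ is continuous and decreases strictly from $f(g)$ to $-\infty$. If $f(g)<0$, then $S(\lambda)<0$ and $N=n$, so the claim holds. Otherwise $S$ has a root $\mu\ge0$. Put
\[
v_i=\begin{cases}g_i-\mu w_i,&i\in K,\\ \operatorname{sign}(g_i)\,(|g_i|-\mu w_i)_+,&i\notin K.\end{cases}
\]
Then $f(v)=S(\mu)=0$, and by (\ref{eq:normal}) the vector $g-v$ lies in the normal cone of the face containing $v$. So $v=\Pi g$ and $N=M(\mu)-1$. Finally, $S(\lambda)$ has the sign of $\mu-\lambda$, and $M$ is nonincreasing.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
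If $\delta>\delta_*$, then $\Prob(E^c)$ tends to zero exponentially fast in $n$. If $\delta<\delta_*$, then $\Prob(E)$ does.
\end{theorem}

\begin{IEEEproof}
We now let $K$ be random. For fixed $\lambda$, each of $S(\lambda)$ and $M(\lambda)$ is a sum of $n$ independent terms, with one law for each class. Moreover $\Ex S(\lambda)/n\to s(\lambda)$ and $\Ex M(\lambda)/n\to d(\lambda)$.

If $\delta>\delta_*$, choose $0<\lambda<\lambda_*$ with $d(\lambda)<\delta$. Then $s(\lambda)>0$. By (\ref{eq:null}) and the two lemmas,
\[
\Prob(E^c)\le2\,\Prob(S(\lambda)\le0)+2\,\Prob(M(\lambda)>m).
\]
If $\delta<\delta_*$, choose $\lambda>\lambda_*$ with $d(\lambda)>\delta$. Then $s(\lambda)<0$, and in the same way
\begin{align*}
\Prob(E)\le\Prob(N\le m)\le{}&\Prob(K=\emptyset)+\Prob(S(\lambda)\ge0)\\
&+\Prob(M(\lambda)\le m+1).
\end{align*}
In both cases Chernoff's bound makes every term on the right exponentially small.
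\end{IEEEproof}

The same proof applies to fixed supports with $|K\cap K_j|/n\to\gamma_jP_j$, and to any fixed number of classes.

\section{Exponent Calculation}
\label{sec:exp}

We now recover the formulation of \cite{KXAH}. As in that paper, fix a support with $|K_j|=\gamma_jn$ and $|K\cap K_j|=\gamma_jP_jn$. The \emph{type} of a boundary face is $\tau=(\tau_1,\tau_2)$, where $\tau_j=|T\cap K_j|/n$. It lies in $R=[0,r_1]\times[0,r_2]$. For any $\tau\in R$ put
\[
\Omega=\sum_j\gamma_jP_jW_j^2,\qquad c=\Omega+\sum_j\tau_jW_j^2,
\]
and, for $\lambda\geq0$,
\begin{align*}
X(\lambda)&=\frac{c\lambda^2}{2}-\sum_j(r_j-\tau_j)\log\bigl(1-q(\lambda W_j)\bigr),\\
I(\lambda)&=-\frac{c\lambda^2}{2}-\sum_j\tau_j\log\frac{q(\lambda W_j)}{2}.
\end{align*}
Terms with a zero coefficient are omitted throughout. With $H$ the binary entropy in nats, define
\begin{gather*}
\pex=\min_{\lambda\ge0}X(\lambda),\qquad\pin=\max_{\lambda\ge0}I(\lambda),\\
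\pc=\sum_j\bigl[r_jH(\tau_j/r_j)+\tau_j\log2\bigr],
\end{gather*}
and $\psi=\pc-\pin-\pex$.

Since $1-q$ is concave, $X''\ge c$. So $X$ has a unique minimizer $a$, which is zero only at the corner $\tau=(r_1,r_2)$. Completing a square gives
\begin{equation}\label{eq:mgf}
I(\lambda)=-\frac{\Omega\lambda^2}{2}-\sum_j\tau_j\log\Ex\bigl[e^{-\lambda W_jZ};Z>0\bigr].
\end{equation}
Logarithms of moment generating functions are convex, so $I''\le-\Omega$. Also $I'(0)\ge0$. So $I$ has a unique maximizer $b$, and $I'(b)=0$. Both $a$ and $b$ are bounded on $R$, because $\Omega a^2/2\le X(1)$ and $\Omega b\le I'(0)$.

These are the exponents of Theorems 1 and 2 of \cite{KXAH}.\footnote{We read those statements with the misprints corrected as in the journal version \cite[Thm.~4.3]{KXAHj}. In their notation, $g=G'$, $\Lambda_1$ contains $\Phi$ rather than $\varphi$, the last coefficient of $\Lambda^*$ has numerator $t_2$, $m$ stands for $t_1+t_2$, and the middle term of $\pin$ contains $y^2$.} The equations that define $x_0$ and $s^*$ there are $X'(\sqrt2x_0)=0$ and $I'(-s^*)=0$, and the external exponent given there is $X(\sqrt2x_0)$. With $\bar\tau=\tau_1+\tau_2$, the quantity $y$ there equals $b\Omega/\bar\tau$. The internal exponent $\bar\tau(\Lambda^*(y)+\bar\tau y^2/(2\Omega)+\log2)$ therefore expands to
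\[
-\Omega b^2-\sum_j\tau_j\Bigl[\frac{b^2W_j^2}{2}+\log q(bW_j)\Bigr]+\frac{\Omega b^2}{2}+\bar\tau\log2,
\]
which is $I(b)$.

The integral representations and the exponential tilt in the next proof follow \cite{D,KXAH}. Convexity takes the place of their asymptotic analysis. Implied constants depend only on the weights and on a positive lower bound for $\rho$.

\begin{theorem}\label{thm:angles}
Every boundary face $G$ of type $\tau$ satisfies
\begin{align*}
\log\zeta(G)&=-n\pex(\tau)+O(\log n),\\
\log\beta(G)&=-n\pin(\tau)+O(1).
\end{align*}
Consequently, for $m\le n-2$,
\begin{equation}\label{eq:rate}
\log\Prob(E^c\mid x)=n\max_\tau\psi(\tau)+O(\log n),
\end{equation}
where $\tau$ ranges over the types with $n(\tau_1+\tau_2)>m-k+1$.
\end{theorem}

\begin{IEEEproof}
By symmetry we may take all signs $\sigma_i$ positive. Note that $\sum_{i\in L}w_i^2=nc$.

\emph{External angle.} A standard Gaussian vector in $V^\perp$ has entries $\lambda w_i$ on $L$, where $\lambda\sim\mathcal N(0,1/(nc))$, and independent standard normal entries off $L$. By (\ref{eq:normal}),
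\[
\zeta(G)=\sqrt{\frac{nc}{2\pi}}\int_0^\infty e^{-nX(\lambda)}\,d\lambda .
\]
The inequality $X(\lambda)\ge X(a)+c(\lambda-a)^2/2$ gives $\zeta(G)\le e^{-nX(a)}$. For the lower bound, integrate only over $[a,a+1/n]$. There $X(\lambda)-X(a)\le c(\lambda^2-a^2)/2=O(1/n)$.

\emph{Internal angle.} A standard Gaussian vector in $V$ is $(g_i)_{i\in L}$ conditioned on $\sum_{i\in L}w_ig_i=0$. This sum has variance $nc$. It equals $U=\sum_{i\in T}w_ig_i$ plus an independent $\mathcal N(0,n\Omega)$ variable. Let $B$ be the event that $g_i>0$ for all $i\in T$. Bayes' rule gives
\[
\beta(G)=\sqrt{c/\Omega}\ \Ex\bigl[e^{-U^2/(2n\Omega)};B\bigr].
\]
Let $\Ex_b$ denote expectation after reweighting by $e^{-bU}1_B$ and normalizing. By (\ref{eq:mgf}), the normalizing constant is $e^{-nI(b)-n\Omega b^2/2}$, so
\[
\beta(G)=\sqrt{c/\Omega}\ e^{-nI(b)}\ \Ex_b\,e^{-(U-n\Omega b)^2/(2n\Omega)} .
\]
The equation $I'(b)=0$ says that $\Ex_bU=n\Omega b$. Under $\Ex_b$ the $g_i$, $i\in T$, are independent. Each is a half-normal variable reweighted by a nonincreasing function, so $\Ex_bg_i^2\le1$. Hence $U$ has variance at most $nc$. By Jensen's inequality the last expectation lies between $e^{-c/(2\Omega)}$ and $1$.

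\emph{Summation.} There are at most $(n+1)^2$ types, and the number of faces of type $\tau$ is
\[
\prod_j2^{n\tau_j}\binom{nr_j}{n\tau_j}=e^{n\pc(\tau)+O(\log n)}.
\]
The corner type $(r_1,r_2)$ is in the stated range because $m\le n-2$. Taking $b$ and $I$ at that type, we see that the interior of $C$ contributes
\[
\Prob(f(g)<0)\le\Ex e^{-bf(g)}=2^{n-k}e^{-nI(b)}=e^{n\psi(r_1,r_2)} .
\]
Now (\ref{eq:rate}) follows from Lemma~\ref{lem:matrix}.
\end{IEEEproof}

It remains to compare the hypothesis of \cite{KXAH} with that of Theorem~\ref{thm:main}. This uses only the definition of $\psi$.

\begin{theorem}\label{thm:same}
The function $\psi$ is negative on $R$ except at the point $\tau_j^*=r_jq(\lambda_*W_j)$, where it vanishes. Moreover,
\[
\sup\{\psi(\tau):\tau\in R,\ \rho+\tau_1+\tau_2>\delta\}<0
\]
if and only if $\delta>\delta_*$.
\end{theorem}

\begin{IEEEproof}
The quadratic terms of $I$ and $X$ cancel, leaving
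\begin{equation}\label{eq:kl}
I(\lambda)+X(\lambda)-\pc=\sum_jr_jD\Bigl(\frac{\tau_j}{r_j}\,\Big\|\,q(\lambda W_j)\Bigr),
\end{equation}
where $D$ is the binary relative entropy. Call the right side $\Delta(\lambda)$. It is nonnegative, and it vanishes exactly when $\tau_j=r_jq(\lambda W_j)$ for both $j$. In that case
\begin{equation}\label{eq:Is}
I'(\lambda)=-c\lambda+\sum_j2r_jW_j\varphi(\lambda W_j)=s(\lambda).
\end{equation}
By (\ref{eq:kl}),
\[
-\psi=[I(b)-I(a)]+\Delta(a),
\]
and both terms are nonnegative. If $\psi=0$, then $a=b$ and $\Delta(a)=0$. So $s(a)=I'(a)=0$, which gives $a=\lambda_*$ and $\tau=\tau^*$. Conversely, let $\tau=\tau^*$. Then $\Delta$ attains its minimum $0$ at $\lambda_*$, and $I'(\lambda_*)=0$ by (\ref{eq:Is}). Differentiating (\ref{eq:kl}) gives $X'(\lambda_*)=0$. Hence $a=b=\lambda_*$ and $\psi=0$.

Next, $\psi$ is continuous on $R$. Indeed, $b$ is bounded, and away from the corner $(r_1,r_2)$ the minimizer $a$ stays locally in a compact subset of $(0,\infty)$. As $\tau$ tends to the corner, $0\le\pex\le X(\lambda)\to c\lambda^2/2$ for every $\lambda>0$, so $\pex\to0$.

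Finally, $\rho+\tau_1^*+\tau_2^*=\delta_*$ and $\rho+r_1+r_2=1>\delta$. So the compact closure of the region in the statement contains $\tau^*$ exactly when $\delta\le\delta_*$.
\end{IEEEproof}

Theorems \ref{thm:main} and \ref{thm:same} give the recovery theorem of \cite{KXAH} under its original hypothesis, and show that its threshold cannot be lowered. Theorem~\ref{thm:angles} gives its two angle exponents and the rate of its bound on the failure probability.

\section{Optimal Weights}
\label{sec:opt}

To illustrate the result we derive the known closed form of the threshold and the known rule for the weights \cite{OKH,Flinth,DJRV}. Put
\[
J_P(t)=P(1+t^2)+(1-P)\,\Ex(|Z|-t)_+^2
\]
and $J(\lambda)=\sum_j\gamma_jJ_{P_j}(\lambda W_j)$. Then $J'=-2s$. Since $\Ex(|Z|-t)_+^2=q(t)-th(t)$, we also have $J=d-\lambda s$. Therefore
\[
\delta_*=\min_{\lambda>0}\ \sum_j\gamma_jJ_{P_j}(\lambda W_j).
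\]
When the weights are free, the two terms can be minimized separately. For $0<P_j<1$, an optimal $W_j$ is thus the unique root of
\[
P_jW_j=(1-P_j)\,h(W_j).
\]
For example, $\gamma_1=\gamma_2=1/2$, $P_1=0.4$ and $P_2=0.05$ give $W_1\approx0.55$ and $W_2\approx1.40$. The threshold is then about $0.48$, against about $0.55$ for equal weights.

\end{document}
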